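\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\mathrm{al}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\title[Uniform spectral gaps via wandering sets]{Uniform spectral gaps for linear groups via wandering sets}
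\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Becker and Breuillard that the quasi-regular representations of Zariski-dense subgroups of semisimple groups, with non-dense isotropy, have a spectral gap depending only on the dimension. In place of ping-pong we use a single subset of projective space, which wanders under one short word and has boundedly many translates covering the space. The required height gap is proved along the way, so that only textbook results are quoted. The proof is effective, is valid over every field, and also applies to perfect algebraic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be a unitary representation of a discrete group $\Gamma$. A finite set $S\subset\Gamma$ is called \emph{$\eps$-Kazhdan} for $\pi$ if
\[
\max_{s\in S}\|\pi(s)\xi-\xi\|\ge\eps
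\]
for all unit vectors $\xi$, and $\pi$ has a \emph{spectral gap} if such a set exists for some $\eps>0$. For the quasi-regular representation $\lambda_{\Gamma/H}$ on $\ell^2(\Gamma/H)$, a spectral gap amounts to the absence of an invariant mean on $\Gamma/H$.

Becker and Breuillard \cite{BB} proved that, for linear groups and under natural density assumptions, $\eps$ can be chosen to depend on nothing but the dimension. From this they obtained anti-concentration estimates for random walks and, in \cite{BB2}, uniform expansion results for finite groups of Lie type. The purpose of this paper is to give an elementary and self-contained proof of their theorem.

\subsection{Uniform gap for quasi-regular representations}
The following statement is \cite[Theorem 1.1]{BB}.

\begin{thm}[uniform spectral gap]\label{main}
For every $d$ there is $\eps_d>0$ with the following property. Let $K$ be any field and let $\GG\le\GL_d$ be a connected semisimple algebraic $K$-group. Let $H\le\Gamma\le\GG(K)$ be countable subgroups such that $H$ is not Zariski-dense in $\GG$. Then every finite set $S\subset\Gamma$ generating a Zariski-dense subgroup of $\GG$ is $\eps_d$-Kazhdan for $\lambda_{\Gamma/H}$.
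\end{thm}

Every constant in the proof can be computed, although we do not try to obtain a good value of $\eps_d$. Semisimplicity will be used only through the equality $\GG=[\GG,\GG]$. Hence \emph{Theorem \ref{main} holds for all connected perfect groups $\GG\le\GL_d$}. That extension is announced in \cite{BB} and deferred there to a sequel. For subgroups of $\SL_2(\ZZ)\ltimes\ZZ^2$ see Pham \cite{Pham}.

\subsection{Some remarks on earlier work}

\subsubsection{The original proof}
Following the uniform Tits alternatives of \cite{BG,BrTits}, which cover the case $H=1$, the proof in \cite{BB} constructs short words playing a form of ping-pong on a projective space over a local field. It rests on three substantial results: Breuillard's height gap and quasi-symmetrisation theorems \cite{BrGap}, and an effective form of Bochi's inequality \cite{Bochi}. It also needs distance estimates between subspaces over local fields, Arakelov heights of subspaces, a Helly theorem in buildings to bound $|S|$, and a specialization to global fields. None of these is used here.

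We keep from \cite{BB} the passage to a projective action, the linear algebra proof of the Eskin--Mozes--Oh escape lemma \cite{EMO}, and the idea of finding a good place by summing over all places.

\subsubsection{Invariant measures}
A matrix with eigenvalues of different moduli severely restricts the measures it can preserve on projective space. This is the principle behind the proofs of Borel's density theorem by Furstenberg \cite{Fur} and by Dani \cite{Dani}, the latter through Poincar\'e recurrence. Shalom \cite{Shalom} applied it to non-amenability. As explained in \cite{BB}, this approach had not given uniformity in $S$. Theorem \ref{wander} below can be read as a uniform version of the recurrence argument.

\subsubsection{The height gap}
Proposition \ref{gap} is a form of Breuillard's height gap theorem \cite{BrGap}, limited to the case we need. The idea of playing the product formula against a word that is close to the identity at many archimedean places is due to Chen, Hurtado and Lee \cite{CHL}. They use Thom's almost laws \cite{Thom}, together with estimates from \cite{BrGap} and Bochi's inequality. In our setting it is enough to be close to the identity at a small proportion of the places. The pigeonhole principle and the classical contraction of commutators, as in the Zassenhaus lemma, achieve this. The trace coordinates of \S\ref{traces} go back to Burnside and were used by Tits \cite[\S2]{Tits}.

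\subsection{An overview of the proof}
An almost invariant vector gives an almost invariant probability measure on the projective space of an irreducible representation of bounded dimension. We contradict this by finding a set $W$ with two properties. Boundedly many translates of $W$ cover the space, so $W$ has substantial mass. The translates of $W$ under the powers of one short word are disjoint, so $W$ has small mass.

Take a short word $g$ with eigenvalues $\alpha,\beta$, and non-zero matrices $P,Q$ with $Pg=\alpha P$ and $Qg=\beta Q$. Given an absolute value $|\cdot|_v$, consider the ``annulus''
\[
W=\{[x] : c^{-2}\le \|Px\|/\|Qx\|\le c^2\}.
\]
Applying $g$ multiplies the ratio by $|\alpha/\beta|_v$. So $W$ wanders under $g^q$ once $|\alpha/\beta|_v^q>c^4$. By irreducibility, boundedly many translates of $W$ cover the space once $c$ is at least some constant $c_v$ coming from Cramer's rule.

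Now choose $g$ to have an eigenvalue of the largest possible height among short words. Every matrix in the argument can be expressed through traces of short words. Provided this largest height is not too small, which is the content of the height gap, the weighted sum of the $\log c_v$ is therefore at most a bounded multiple of $h(\alpha/\beta)$. So at some place $v$ a bounded $q$ suffices.

\subsection{Organisation of the paper}
Section \ref{secwander} gives the criterion for a spectral gap and Section \ref{secescape} the escape lemma. Section \ref{secheights} produces the word $g$. In Section \ref{secproof} we construct $W$ and deduce Theorem \ref{main}.

\medskip
\noindent\emph{Conventions.} We write $[x,y]=xyx^{-1}y^{-1}$, and $K^{\al}$ for an algebraic closure of $K$. An algebraic group over an algebraically closed field is identified with its set of points, except in the proof of Lemma \ref{line}. Beyond basic facts on heights \cite{BoGu} and algebraic groups \cite{Milne}, we use only Burnside's theorem: over an algebraically closed field, an irreducible subgroup of $\GL_n$ spans the matrix algebra $M_n$.

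\section{Wandering sets}\label{secwander}

Let a group act on a set $X$, and let $S$ be a finite symmetric subset of the group containing $1$. A probability measure on $X$ will mean a non-negative function $\nu\in\ell^1(X)$ of total mass $1$. We call $\nu$ \emph{$\eps$-invariant} if $\|s\nu-\nu\|_1\le2\eps$ for all $s\in S$. Equivalently, $|\nu(sA)-\nu(A)|\le\eps$ for all $s\in S$ and $A\subset X$. An element of $S^N$ then changes the mass of any set by at most $N\eps$. The image of an $\eps$-invariant measure under an equivariant map is $\eps$-invariant.

\begin{lem}[wandering and covering]\label{criterion}
Let $W\subset X$, $\gamma\in S^N$ and $B\subset S^N$, with $|B|\le D$. Suppose that the sets $\gamma^jW$, $j\ge0$, are pairwise disjoint and that $X=\bigcup_{b\in B}b^{-1}W$. If $X$ carries an $\eps$-invariant probability measure, then $\eps\ge1/(4D^2N)$.
\end{lem}

\begin{proof}
Let $\nu$ be the measure. One of the sets $\gamma^jW$ with $0\le j<2D$ has mass at most $1/(2D)$, so $\nu(W)\le 1/(2D)+(2D-1)N\eps$. Therefore
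\[
1\le\sum_{b\in B}\nu(b^{-1}W)\le D\big(\nu(W)+N\eps\big)\le\tfrac12+2D^2N\eps.\qedhere
\]
\end{proof}

\section{Escape from subvarieties}\label{secescape}

From here until the end of \S\ref{annulus} we make the following assumption.
\begin{itemize}
\item[$(*)$] $K$ is a countable algebraically closed field, $n\ge2$, and $S\subset\SL_n(K)$ is a finite symmetric set containing $1$. The Zariski closure $G$ of $\langle S\rangle$ is connected and acts irreducibly on $K^n$.
\end{itemize}
The word ``bounded'' and the notation $\ll$ refer to constants depending only on $n$. Since $G$ is connected and non-trivial, $\langle S\rangle$ is infinite. It remains infinite modulo scalars, as $\SL_n(K)$ contains only finitely many of these.

Let $D=\binom{n^2+2n}{2n}$ be the dimension of the space $\mathcal P$ of polynomials of degree at most $2n$ on $M_n(K)$.

\begin{lem}[escape]\label{escape}
There is $B\subset S^D$ with $|B|\le D$ such that:
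\begin{enumerate}[(i)]
\item whenever $B=B_1\cup B_2$, at least one of $B_1,B_2$ spans $M_n(K)$;
\item for every non-scalar $a\in G$ there is $b\in B$ such that $[a,bab^{-1}]$ is non-scalar.
\end{enumerate}
\end{lem}

\begin{proof}
We begin as in \cite[Lemma 3.2]{BB}. Let $I_j\le\mathcal P$ be the subspace of polynomials vanishing on $S^j$. These subspaces decrease, and $p\in I_{j+1}$ if and only if $x\mapsto p(sx)$ lies in $I_j$ for all $s\in S$. So the sequence is constant as soon as two consecutive terms agree. Hence every element of $I_D$ vanishes on $\langle S\rangle$, and thus on $G$. Choose $B\subset S^D$, with $|B|\le D$, such that the evaluations at points of $B$ span the same subspace of $\mathcal P^*$ as the evaluations at points of $S^D$. Then \emph{every $p\in\mathcal P$ vanishing on $B$ vanishes on $G$.}

(i) Otherwise there are non-zero linear forms $f_1,f_2$ vanishing on $B_1,B_2$ respectively. Then $f_1f_2$ vanishes on $G$. As $G$ is an irreducible variety, $f_1$ or $f_2$ vanishes on $G$, contrary to Burnside's theorem.

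(ii) On $\SL_n$ the inverse is the adjugate matrix, so the entries of $[a,xax^{-1}]$ are polynomials of degree at most $2n$ in $x$. If this commutator is scalar for all $x\in B$, it is therefore scalar for all $x\in G$. It then takes finitely many values on the connected group $G$, so it is identically $1$. Thus the conjugates of $a$ commute with each other. They have at least one joint eigenspace, and only finitely many. The group $G$ permutes these eigenspaces and, being connected, preserves each of them. By irreducibility $a$ is scalar.
\end{proof}

We fix such a set $B$. By (i), it spans $M_n(K)$.

\section{Heights}\label{secheights}

\subsection{Heights of numbers and matrices}\label{basic}
Let $F_0$ be either $\QQ$ or a rational function field $k(t)$ with $k$ algebraically closed, and let $F=F_0^{\al}$. Each place $v$ of a finite extension $E$ of $F_0$ has an absolute value $|\cdot|_v$ and a weight $w_v>0$, normalized as follows.

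For a number field, $|\cdot|_v$ extends a standard absolute value of $\QQ$, and $w_v=[E_v:\QQ_v]/[E:\QQ]$. The archimedean places have total weight $1$. For a function field, the places are the points of the smooth projective curve of $E$ over $k$, with $|x|_v=e^{-\ord_v x}$ and $w_v=1/[E:k(t)]$. None of these is archimedean.

In both cases the product formula $\sum_v w_v\log|x|_v=0$ holds for $x\ne0$. The Weil height
\[
h(x)=\sum_v w_v\log^+|x|_v
\]
does not depend on $E$, and $h(t)=1$ in the function field case. We have
\begin{equation}\label{rules}
h(xy)\le h(x)+h(y),\qquad h(x\pm y)\le h(x)+h(y)+\log2,\qquad h(x^j)=|j|\,h(x),
\end{equation}
the last for $x\neq0$ and $j\in\ZZ$. See \cite[Chapter 1]{BoGu}.

For a matrix $A$ over $F$, let $h(A)$ be the largest height of an entry. By \eqref{rules} and Cramer's rule, a boundedly long expression in sums, products and inverses of matrices of bounded size and height at most $T$ has height $\ll1+T$. Likewise, an injective rectangular matrix $A$ of bounded size has a left inverse of height $\ll1+h(A)$: invert a maximal non-singular square submatrix and pad with zeros.

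Let $\|A\|_v$ be the operator norm for the supremum norm on vectors. It equals $\max_i\sum_j|A_{ij}|_v$ if $v$ is archimedean, and $\max_{i,j}|A_{ij}|_v$ otherwise. So for matrices of bounded size,
\begin{equation}\label{normsum}
\sum_v w_v\log^+\|A\|_v\ll1+h(A).
\end{equation}

\subsection{Trace coordinates}\label{traces}
Put $m=n^2$ and fix a basis $b_1,\dots,b_m\in B$ of $M_n(K)$. For $A\in M_n(K)$ define $\rho(A)\in M_m(K)$ by
\[
b_iA=\sum_j\rho(A)_{ij}\,b_j.
\]
Then $\rho$ is an injective homomorphism of unital $K$-algebras. In particular $A$ and $\rho(A)$ have the same set of eigenvalues, and $\rho(A)$ is scalar only if $A$ is. Multiplying on the right by the basis elements and taking traces gives
\begin{equation}\label{trace}
\rho(A)=\tau(A)\,\tau(1)^{-1},\qquad\text{where }\tau(A)=\big(\tr(b_iAb_j)\big)_{i,j}.
\end{equation}
Here $\tau(1)$ is invertible because the trace form on $M_n(K)$ is non-degenerate in every characteristic.

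Fix also a non-zero linear form $f$ on $K^n$, and set $\iota(x)=(f(b_ix))_i\in K^m$. The linear map $\iota$ is injective, because the $b_ix$ span $K^n$ when $x\ne0$. It satisfies
\begin{equation}\label{iota}
\iota(Ax)=\rho(A)\,\iota(x).
\end{equation}

\subsection{Height gap}

\begin{prop}[growth of heights]\label{gap}
Suppose that $K$ has characteristic zero and $\rho(S)\subset\GL_m(\QQ^{\al})$. For every $T\ge1$ there is $N_0=N_0(n,T)$ such that $h(\rho(\gamma))>T$ for some $\gamma\in S^{N_0}$.
\end{prop}

\begin{proof}
In this proof we write $\gamma$ for $\rho(\gamma)$. We work in a number field containing the entries of $S$, and consider only its archimedean places. Suppose that all elements of $S^{N_0}$ have height at most $T$, where $N_0$ will be fixed at the end.

Put $\ell_v(\gamma)=\log^+\|\gamma\|_v+\log^+\|\gamma^{-1}\|_v$. By \eqref{normsum} there is $T'=T'(n,T)>0$ such that $\sum_vw_v\ell_v(\gamma)\le T'$ for all $\gamma\in S^{N_0}$. Set $L=e^{4(D+1)T'}$. Covering a ball by small boxes, choose $M=M(n,T)$ such that, among any $M$ matrices in $M_m(\CC)$ of norm at most $L$, two are within distance $(4L)^{-2}$.

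\smallskip
\noindent\emph{Step 1: an element close to $1$ at many places.} Balls in an infinite finitely generated group grow strictly. So $S^{2M}$ contains elements $g_1,\dots,g_{2M}$ that are distinct modulo scalars. By Markov's inequality, the places where
\[
\sum_{b\in B}\ell_v(b)+\frac1{2M}\sum_{i=1}^{2M}\ell_v(g_i)\le 2(D+1)T'=\tfrac12\log L
\]
have total weight at least $\frac12$. At such a place $\ell_v(b)\le\log L$ for all $b\in B$, and $\ell_v(g_i)\le\log L$ for at least $M$ indices $i$. Two of these indices $i<j$ satisfy $\|g_i-g_j\|_v\le(4L)^{-2}$, whence $\|g_i^{-1}g_j-1\|_v\le1/(16L)$.

There are fewer than $2M^2$ pairs $i<j$. We thus obtain a non-scalar $a_0=g_i^{-1}g_j\in S^{4M}$ and a set $\Sigma$ of places, of total weight at least $1/(4M^2)$, such that
\[
\|a_0-1\|_v\le\frac1{16L}\quad\text{and}\quad\|b\|_v\|b^{-1}\|_v\le L\qquad(v\in\Sigma,\ b\in B).
\]

\smallskip
\noindent\emph{Step 2: commutators.} Define $a_{r+1}=[a_r,ba_rb^{-1}]$, choosing $b\in B$ at each step by Lemma \ref{escape}(ii) so that $a_{r+1}$ is non-scalar. By induction $a_r$ has word length at most $4^r(4M+2D)-2D$.

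If $x$ and $y$ are within distance $\frac12$ of $1$, their inverses have norm at most $2$. The identity
\[
[x,y]-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1}
\]
then gives $\|[x,y]-1\|\le8\|x-1\|\,\|y-1\|$. Fix $v\in\Sigma$ and put $\delta_r=8L\|a_r-1\|_v$, so that $\delta_0\le\frac12$. Since $\|ba_rb^{-1}-1\|_v\le L\|a_r-1\|_v$, we get $\delta_{r+1}\le\delta_r^2$ whenever $\delta_r\le\frac12$. Hence $\|a_r-1\|_v\le2^{-2^r}$ for all $r$ and all $v\in\Sigma$.

A non-zero entry $z$ of $a_r-1$ therefore satisfies
\[
h(z)=h(z^{-1})\ge\frac{2^r\log2}{4M^2}.
\]
Choose $r=r(n,T)$ so that the right-hand side exceeds $T+\log2$, and set $N_0=4^r(4M+2D)$. All the words used above lie in $S^{N_0}$. In particular $h(z)\le h(a_r)+\log2\le T+\log2$, a contradiction.
\end{proof}

We return to an arbitrary $K$ as in $(*)$.

\begin{prop}[a dominant eigenvalue]\label{eigen}
There are a bounded integer $N_1$, a subfield $F\subset K$ of the kind considered in \S\ref{basic}, an element $g\in S^{N_1}$ and a real number $\Lambda\ge1$ such that:
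\begin{enumerate}[(i)]
\item $\rho(s)\in\GL_m(F)$ and $h(\rho(s))\ll\Lambda$ for every $s\in S$;
\item the eigenvalues of $g$ lie in $F$ and have height at most $\Lambda$;
\item two eigenvalues $\alpha,\beta$ of $g$ satisfy $h(\alpha/\beta)\ge\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that some element of $S^{2D+1}$ has an eigenvalue $t$ that is transcendental over the prime field. Extend $t$ to a transcendence basis of $K$, and let $k\subset K$ be the algebraic closure of the subfield generated by the other basis elements. Then $K=k(t)^{\al}$, and we take $F=K$.

If there is no such $t$, then by \eqref{trace} the entries of $\rho(S)$ are algebraic over the prime field. They do not generate a finite field, since $\rho(\langle S\rangle)$ is infinite. So the characteristic is zero, and we take $F=\QQ^{\al}$.

In both cases $\rho(\langle S\rangle)\subset\GL_m(F)$, so all eigenvalues of elements of $\langle S\rangle$ lie in $F$. Let $\Lambda_j$ be the largest height of an eigenvalue of an element of $S^j$. A trace is a sum of $n$ eigenvalues, so \eqref{trace} gives a constant $C=C(n)\ge1$, \emph{independent of $j$}, with
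\begin{equation}\label{compare}
h(\rho(\gamma))\le C(1+\Lambda_{j+2D})\qquad(j\ge1,\ \gamma\in S^j).
\end{equation}
Put $N_1=N_0(n,2C)+2D$ and $\Lambda=\Lambda_{N_1}$. Then $\Lambda\ge1$. In the first case this holds because $h(t)=1$, and in the second it follows from Proposition \ref{gap} and \eqref{compare}. Now (i) is \eqref{compare} with $j=1$.

Choose $g\in S^{N_1}$ with an eigenvalue $\alpha$ of height $\Lambda$. Then (ii) is clear. The eigenvalues $\beta_1,\dots,\beta_n$ of $g$ have product $1$, so $\alpha^n=\prod_j(\alpha/\beta_j)$. Thus $n\Lambda\le\sum_jh(\alpha/\beta_j)$, which gives (iii).
\end{proof}

\section{Proof of the uniform spectral gap}\label{secproof}

\subsection{A wandering annulus}\label{annulus}
Theorem \ref{main} will be deduced from the following result.

\begin{thm}\label{wander}
There is $N=N(n)\ge D$ such that, under assumption $(*)$, one can find $\gamma\in S^N$ and $W\subset\PP(K^n)$ for which the sets $\gamma^jW$, $j\ge0$, are pairwise disjoint and $\PP(K^n)=\bigcup_{b\in B}b^{-1}W$.
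\end{thm}

\begin{proof}
Take $F,g,\Lambda,\alpha,\beta$ from Proposition \ref{eigen}. Let $\chi(X)$ be the minimal polynomial of $g$, and let $P$ and $Q$ be the values at $g$ of $\chi(X)/(X-\alpha)$ and $\chi(X)/(X-\beta)$. Then
\[
P,Q\ne0,\qquad Pg=\alpha P,\qquad Qg=\beta Q.
\]
Each of $P,Q$ is a product of fewer than $n$ factors $g-\theta$, with $\theta$ an eigenvalue of $g$. So by Proposition \ref{eigen}(i) and (ii), the matrices $\rho(Pb)$ and $\rho(Qb)$, for $b\in B$, have entries in $F$ and height $\ll\Lambda$.

Let $R\in\{P,Q\}$, and let $B'\subset B$ span $M_n(K)$. We claim that the linear map
\begin{equation}\label{stack}
K^m\to(K^m)^{B'},\qquad y\mapsto\big(\rho(Rb)y\big)_{b\in B'}
\end{equation}
is injective. Indeed, a vector in its kernel is killed by $\rho(A_1RA_2)$ for all $A_1,A_2\in M_n(K)$. As $M_n(K)$ is a simple algebra, $1$ is a sum of such products $A_1RA_2$, so the vector is zero. By \S\ref{basic}, the map \eqref{stack} has a left inverse over $F$ of height $\ll\Lambda$.

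Let $\mathcal M$ consist of one such left inverse for each pair $(R,B')$, together with all the matrices $\rho(Rb)$. The cardinality of $\mathcal M$ is bounded.

\smallskip
\noindent\emph{Choice of the place.} Let $E\subset F$ be a finite extension of $F_0$ containing $\alpha$, $\beta$ and the entries of all matrices in $\mathcal M$. For each place $v$ of $E$ put
\[
c_v=\max\Big\{1,\ \max_{A\in\mathcal M}\|A\|_v\Big\}.
\]
By \eqref{normsum}, $\sum_vw_v\log c_v\ll\Lambda$. So there is a positive integer $q=q(n)$ with
\[
\sum_vw_v\cdot4\log c_v<q\Lambda\le q\,h(\alpha/\beta)=\sum_vw_v\cdot q\log^+|\alpha/\beta|_v.
\]
Hence $4\log c_v<q\log^+|\alpha/\beta|_v$ at some place $v$. Writing $c=c_v\ge1$, this says that
\begin{equation}\label{place}
|\alpha/\beta|_v^{\,q}>c^4.
\end{equation}

The completion $E_v$ is uncountable and $K$ is countable. So $K$ embeds over $E$ into $E_v^{\al}$, and $|\cdot|_v$ extends to $K$. Define a norm on $K^n$ by $\|x\|=\max_i|\iota(x)_i|_v$. By \eqref{iota} and the definition of $c$, for $R\in\{P,Q\}$ and $x\in K^n$ we have
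\begin{align}
\|Rbx\|&\le c\,\|x\| &&\text{for every } b\in B,\label{upper}\\
\max_{b\in B'}\|Rbx\|&\ge c^{-1}\|x\| &&\text{for every } B'\subset B\text{ spanning }M_n(K).\label{lower}
\end{align}
Set $\gamma=g^q$, $N=\max\{qN_1,D\}$, and
\[
W=\big\{[x]\in\PP(K^n) : Qx\ne0,\ \ c^{-2}\le\|Px\|/\|Qx\|\le c^2\big\}.
\]

\smallskip
\noindent\emph{Wandering.} Replacing $x$ by $\gamma^jx$ multiplies the ratio $\|Px\|/\|Qx\|$ by $|\alpha/\beta|_v^{qj}$. For $j\ge1$ this factor exceeds $c^4$ by \eqref{place}, so $\gamma^jW\cap W=\emptyset$. Hence the sets $\gamma^jW$ are pairwise disjoint.

\smallskip
\noindent\emph{Covering.} Let $x\ne0$. For $R\in\{P,Q\}$ put $B_R=\{b\in B:\|Rbx\|<c^{-1}\|x\|\}$. By \eqref{lower}, neither $B_P$ nor $B_Q$ spans $M_n(K)$. By Lemma \ref{escape}(i), some $b\in B$ lies outside both sets. In view of \eqref{upper}, both $\|Pbx\|$ and $\|Qbx\|$ then lie between $c^{-1}\|x\|$ and $c\|x\|$. Thus $[bx]\in W$.
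\end{proof}

\subsection{Proof of Theorem \ref{main}}
We need a version of Chevalley's theorem with a bound on the dimension; compare \cite[Lemma 6.6]{BB}. We use three standard facts on affine group schemes of finite type over an algebraically closed field \cite[Chapters 1, 5 and 10]{Milne}. A closed subgroup scheme of a smooth group is normal if it is normalized by all rational points. The quotient of a smooth affine group by a normal subgroup scheme is a smooth affine group. The Lie algebra of a scheme-theoretic intersection of subgroups is the intersection of their Lie algebras.

\begin{lem}\label{line}
Let $\GG$ be a connected perfect linear algebraic group over an algebraically closed field $K$, and let $\LL$ be a proper connected closed subgroup. Then some rational representation of $\GG$ of dimension at most $2^{\dim\GG}$ contains a line that is preserved by $\LL$ but not by $\GG$.
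\end{lem}

\begin{proof}
If $\LL$ is normal, then $\GG/\LL$ is non-trivial and perfect, so its Borel subgroups are proper. They are also self-normalizing. Replacing $\LL$ by the preimage of one of them, we may assume that $\LL$ is not normal.

Let $\JJ$ be the scheme-theoretic intersection of the conjugates $g\LL g^{-1}$, $g\in\GG(K)$. It is normal in $\GG$. Put $\overline\GG=\GG/\JJ$, $\overline\LL=\LL/\JJ$ and $\mathfrak l=\Lie(\overline\LL)$. The conjugates of $\overline\LL$ have trivial scheme-theoretic intersection, because the preimage of that intersection in $\GG$ is $\JJ$. So the conjugates of $\mathfrak l$ intersect in $0$.

On the other hand $\overline\LL$ is smooth and connected, and it is non-trivial since $\LL$ is not normal. So $e=\dim\mathfrak l>0$, and $\mathfrak l$ is not $\GG$-invariant. The line $\bigwedge^e\mathfrak l$ in $\bigwedge^e\Lie(\overline\GG)$ has the required properties.
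\end{proof}

\noindent\emph{Remark.} Division by $\JJ$ is needed only in positive characteristic. There the graph of Frobenius in $\SL_2\times\SL_2$ is connected and not normal, yet its Lie algebra $\mathfrak{sl}_2\oplus0$ is invariant. The proof of \cite[Lemma 6.6]{BB}, which uses the Lie algebra of the subgroup itself, requires the same adjustment.

\begin{proof}[Proof of Theorem \ref{main}]
We assume only that $\GG$ is connected and perfect. Zariski closures of subsets of $\Gamma$ are defined over the field generated by the entries of $\Gamma$, and they commute with field extensions. Replacing $K$ by the algebraic closure of that field, we may assume that $K$ is countable and algebraically closed. We may also replace $S$ by $S\cup S^{-1}\cup\{1\}$. Set
\[
\eps_d=\min_{2\le n\le2^{d^2}}\frac1{24\,D(n)^2N(n)},
\]
with $D(n)$ as in Section \ref{secescape} and $N(n)$ as in Theorem \ref{wander}. Suppose that a unit vector $\xi\in\ell^2(\Gamma/H)$ is moved by at most $\eps$ by every $s\in S$, where $\eps<\eps_d$. Note that $\eps\le\frac13$.

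By Cauchy--Schwarz, $\big\||s\xi|^2-|\xi|^2\big\|_1\le2\|s\xi-\xi\|$. So $|\xi|^2$ is an $\eps$-invariant probability measure on $\Gamma/H$. Let $\HH\ne\GG$ be the Zariski closure of $H$, and let $\LL$ be its identity component. Push the measure forward to $\GG/\HH$. Then lift it to $\GG/\LL$ by spreading the mass of each point evenly over its finite fibre. The result is still $\eps$-invariant.

Among the representations $U$ of $\GG$ with a line $x$ preserved by $\LL$ but not by $\GG$, choose one of least dimension. By Lemma \ref{line}, $2\le\dim U\le2^{d^2}$. The orbit $X=\GG x\subset\PP(U)$ is an equivariant image of $\GG/\LL$, so it carries an $\eps$-invariant probability measure $\nu$. By minimality, $X$ spans $U$.

\smallskip
\noindent\emph{Claim.} There is an irreducible representation $V$ of $\GG$, with $2\le\dim V\le2^{d^2}$, such that $\PP(V)$ carries a $6\eps$-invariant probability measure.

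\smallskip
If $U$ is irreducible, take $V=U$. Otherwise let $V$ be an irreducible subrepresentation. No line of $X$ lies in $V$, because $X$ is a single orbit and spans $U$. By minimality the image of $x$ in $U/V$ is a $\GG$-invariant line, so $V$ is a hyperplane. If $\dim V=1$, then the perfect group $\GG$ would act on the plane $U$ by triangular matrices, hence trivially. So $\dim V\ge2$.

Two distinct lines $y,z\in X$ span a plane that meets $V$ in a line. Writing $\Delta$ for the diagonal, we obtain an equivariant map
\[
(X\times X)\setminus\Delta\to\PP(V),\qquad(y,z)\mapsto(y+z)\cap V.
\]
Since $\langle S\rangle$ is Zariski-dense and $X$ is an orbit with more than one point, each $y\in X$ is moved by some $s\in S$. Then $2\nu(y)-\eps\le\nu(y)+\nu(sy)\le1$, so $\nu(y)\le\frac23$. Therefore
\[
(\nu\otimes\nu)(\Delta)=\sum_y\nu(y)^2\le\tfrac23.
\]
The measure $\nu\otimes\nu$ is $2\eps$-invariant, and the complement of $\Delta$ is an invariant set of mass at least $\frac13$. The normalized restriction of $\nu\otimes\nu$ to this set is thus $6\eps$-invariant, and so is its image in $\PP(V)$. This proves the claim.

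\smallskip
The image of $\GG$ in $\GL(V)$ is closed, connected and irreducible on $V$. It lies in $\SL(V)$ because $\GG$ is perfect, and it is the Zariski closure of the image of $\langle S\rangle$. So the image of $S$ satisfies $(*)$ with $n=\dim V$. Theorem \ref{wander} and Lemma \ref{criterion} now give $6\eps\ge1/(4D(n)^2N(n))$, which contradicts $\eps<\eps_d$.
\end{proof}

\end{document}
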